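\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\tp}{\widetilde p}
\newcommand{\tf}{\widetilde f^{\circ}}
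\newcommand{\teo}{t_\e^\circ}
\newcommand{\aeo}{\alpha_\e^\circ}
\newcommand{\daeo}{\dot\alpha_\e^\circ}
\newcommand{\ueo}{u_\e^\circ}
\newcommand{\Veo}{V_\e^\circ}

\title[Gradient damage with fatigue]{Gradient damage with fatigue: a short proof of the vanishing viscosity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessi, Crismale, and Orlando obtained quasistatic evolutions for a gradient damage model with fatigue as limits of rescaled viscous evolutions. We give a shorter proof of their theorem under the same assumptions, with no time discretisation. The elastic and fatigue terms are collected in a single force, which depends compactly on the history of damage. When the force is prescribed, the viscous problem is the gradient flow of a convex functional. The energy identity of this flow yields one differential inequality, which gives both the existence of viscous evolutions, through a fixed point, and a bound on their length independent of the viscosity. As the viscosity vanishes the force converges uniformly, and the limit reduces to that of a problem with quadratic energy.
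\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A body that withstands a load once may break when the same load is applied many times. In variational models of damage this phenomenon, called fatigue, can be described by letting the toughness decrease with the deformation cumulated in the past~\cite{AVD}. Alessi, Crismale, and Orlando~\cite{ACO} proved that a model of this kind admits quasistatic evolutions in antiplane shear. In this paper we give a shorter proof of their main result \cite[Theorem~5.1]{ACO}, including the existence and the uniform bound of the viscous approximations \cite[Theorem~4.2]{ACO}. No result of \cite{ACO} is used.

The method of vanishing viscosity with arc-length rescaling goes back to~\cite{EM}. It was developed for abstract systems in \cite{MZ,MRS}, for damage in \cite{KRZ13,KRZ15}, and for plasticity, with or without damage, in \cite{DDS,CL}. Dissipations depending on the history were later studied in~\cite{Betz}. There the energy is uniformly convex and the history variable integrates the state rather than its rate, so those results do not cover the present model. The only earlier proof of the theorem that we know is the original one.

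The unknowns are a damage variable $\alpha\colon\Omega\to[0,1]$, nonincreasing in time, and a displacement $u\colon\Omega\to\RR$. At each time $u$ minimises
\[
\E(\alpha,u)=\frac12\int_\Omega\mu(\alpha)|\nabla u|^2\dd x+\frac12\int_\Omega|\nabla\alpha|^2\dd x
\]
under a time-dependent boundary condition. The toughness is $f(V)$, where $f$ is nonincreasing and $V(t)$ is the variation on $[0,t]$ of $g(\alpha)\nabla u$, computed at each point of $\Omega$. With viscosity $\e>0$, the flow rule can be written as
\begin{equation}\label{eq:intro}
\de I(\dot\alpha)+\e\dot\alpha+A\alpha+h\ni0\,,\qquad h=\tfrac12\mu'(\alpha)|\nabla u|^2-\alpha-f(V)\,,
\end{equation}
where $I$ is the indicator function of the nonpositive functions and $A=-\Delta+1$ is the Riesz map of $H^1(\Omega)$. The theorem states that, after rescaling time, solutions converge as $\e\to0$ to an evolution which is stable outside the jumps and satisfies an energy balance. The toughness in the limit is the weak$^*$ limit $\tf$ of the viscous toughnesses.

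The proof in \cite{ACO} starts from a time discretisation and has to overcome three difficulties. First, the toughness lags one step behind the damage, which obstructs the discrete Gronwall estimates. Second, $V$ is not continuous under weak convergence. One therefore constructs a viscous evolution with an unidentified toughness, proves an energy balance for it, deduces strong convergence of the rates, and only then identifies the toughness. Third, in both limits the dissipation is handled through a Helly theorem and a representation of weighted variations.

We avoid all three by regarding the whole of $h$ as a force.
\begin{enumerate}
\item If $h$ is prescribed, \eqref{eq:intro} is a convex gradient flow in the variable $-\alpha-A^{-1}h$. The classical theory then gives the solution, and its energy identity is the time-differentiated form of \eqref{eq:intro} on which the estimates rest (Section~\ref{sec:prescribed}).
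\item The rate $\dot\alpha$ depends compactly on $h$, in a topology strong enough to make $V$ continuous. Schaefer's theorem thus produces a viscous evolution with the correct toughness (Section~\ref{sec:viscous}). There is no lag, and the same inequality gives the bound needed for the fixed point and the bound uniform in~$\e$.
\item After rescaling, the forces converge uniformly in $(H^1(\Omega))'$. Hence their work, which includes the fatigue dissipation, passes to the limit as a strong--weak product (Section~\ref{sec:limit}).
\end{enumerate}
The argument gives slightly more than the original statement. The uniform bound holds for \emph{every} viscous evolution, so it need not be assumed, and stability holds at every time outside the jumps. The question raised in \cite{ACO}, whether $\tf$ coincides with the toughness of the limit evolution, is not addressed here.

Several ingredients are borrowed. The use of Gr\"oger's estimate~\cite{Gro} follows \cite{KRZ13,ACO}. Passing from the state to the driving force by convex duality is classical, as in the sweeping process~\cite{Mor}. The problem with prescribed force is a unidirectional diffusion equation, for which see \cite{Bar,Ara,AK}. Schaefer's theorem was applied to nonpotential perturbations of doubly nonlinear flows in~\cite{AM}. The way in which the differentiated flow rule leads to a length bound, by interpolation and division by the speed, comes from the vanishing viscosity literature \cite{MZ,MRS,KRZ13,KRZ15}. The rescaling and the openness argument for stability are those of \cite{CL,ACO}. Our contribution is the reduction to a compact force and the resulting proof. Beyond standard functional analysis, it relies only on the theorems of Gr\"oger, Brezis, and Schaefer, each stated where it is used.

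\section{Assumptions on the model}\label{sec:ass}

\subsection*{Vector-valued functions}
The norms $\|\cdot\|_{L^\rho}$ and $\|\cdot\|_{W^{1,\rho}}$ refer to the space variable, and a dot denotes the time derivative. We use two standard facts. An absolutely continuous curve in a reflexive space is the Bochner integral of its a.e.\ derivative, so bounds on increments give bounds on derivatives. A curve in $W^{1,1}(0,T;L^\rho(\Omega))$ has a representative that is absolutely continuous in $t$ for a.e.\ $x$, so the product and chain rules may be applied pointwise.

\subsection*{The reference configuration}
Let $\Omega\subset\RR^2$ be a bounded Lipschitz domain. Let $\de_D\Omega$ and $\de_N\Omega$ be disjoint relatively open subsets of $\de\Omega$ whose closures cover $\de\Omega$. We assume that $\mathcal H^1(\de_D\Omega)>0$ and that $\Omega\cup\de_N\Omega$ is regular in the sense of \cite[Definition~2]{Gro}. We set
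\[
X:=H^1(\Omega)\,,\qquad X_-:=\{\beta\in X:\beta\le0\text{ a.e.}\}\,,\qquad X_D:=\{v\in X: v=0\text{ on }\de_D\Omega\}\,,
\]
and we let $A\colon X\to X'$ be the Riesz map, $\langle A\alpha,\beta\rangle=(\alpha,\beta)_X=\int_\Omega(\nabla\alpha\cdot\nabla\beta+\alpha\beta)\dd x$. Functions act on $X$ by integration. For $1<\rho<\infty$ the embedding $X\subset L^\rho(\Omega)$ is compact, and by duality so is $L^\rho(\Omega)\subset X'$. By Ehrling's lemma, for every $\delta>0$ there is $C_{\delta,\rho}$ such that
\begin{equation}\label{eq:ehrling}
\|\beta\|_{L^\rho}\le\delta\|\beta\|_X+C_{\delta,\rho}\|\beta\|_{L^1}\qquad\text{for every }\beta\in X\,.
\end{equation}

\subsection*{The total energy}
The modulus $\mu\in C^{1,1}(\RR)$ is nondecreasing, constant on $(-\infty,0]$ and on $[1,\infty)$, and $\mu(0)>0$. For $q>2$, H\"older's inequality shows that the energy $\E$ of the Introduction is of class $C^1$ on $X\times W^{1,q}(\Omega)$, with
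\[
\langle\de_\alpha\E(\alpha,u),\beta\rangle=\int_\Omega\big(\tfrac12\mu'(\alpha)|\nabla u|^2\beta+\nabla\alpha\cdot\nabla\beta\big)\dd x\,,\qquad
\langle\de_u\E(\alpha,u),v\rangle=\int_\Omega\mu(\alpha)\nabla u\cdot\nabla v\dd x\,.
\]
By Gr\"oger's theorem \cite[Theorem~1]{Gro} there are $\tp>2$ and $C>0$ with the following property. Let $\rho\in[2,\tp\,]$, let $\kappa\colon\Omega\to[\mu(0),\mu(1)]$ be measurable, and let $F\in L^\rho(\Omega;\RR^2)$ and $v_0\in W^{1,\rho}(\Omega)$. Then the unique $v\in v_0+X_D$ such that $\int_\Omega(\kappa\nabla v+F)\cdot\nabla\phi\dd x=0$ for all $\phi\in X_D$ satisfies
\begin{equation}\label{eq:groger}
\|v\|_{W^{1,\rho}}\le C\big(\|F\|_{L^\rho}+\|v_0\|_{W^{1,\rho}}\big)\,.
\end{equation}
We fix an arbitrary $p\in(1,\tp\,)$, which appears in the statements, and two auxiliary exponents $q$ and $r<\infty$ with
\begin{equation}\label{eq:exponents}
\max\{p,2\}<q<\tp\,,\qquad \frac1r+\frac1{\tp}\le\frac1q\,,\qquad\frac1r+\frac1q\le\frac12\,.
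\end{equation}

\subsection*{Fatigue and damage dissipation}
Let $f\colon[0,\infty)\to[0,\infty)$ be Lipschitz and nonincreasing, with $f(0)>0$, and let $g\in C^{1,1}([0,1])$. We extend $g$ to a $C^1$ function on $\RR$ with compact support. By Lemma~\ref{le:positive} the extension plays no role in the results. To an evolution $(\alpha,u)$ we associate
\begin{equation}\label{eq:V}
\zeta:=g(\alpha)\nabla u\,,\qquad V(t):=\int_0^t|\dot\zeta(\sigma)|\dd\sigma\,.
\end{equation}
The dissipation potential is $\R(\beta;V):=-\int_\Omega f(V)\beta\dd x$ for $\beta\in X_-$. For $\xi\in X'$ and $\widetilde f\in L^2(\Omega)$ we put
\[
\Phi(\xi):=\sup\{-\langle\xi,\beta\rangle:\beta\in X_-\,,\ \|\beta\|_{L^2}\le1\}\,,\qquad
\Psi(\alpha,u,\widetilde f\,):=\Phi\big(\de_\alpha\E(\alpha,u)-\widetilde f\,\big)\,.
\]
As a supremum of continuous linear functionals, $\Phi\colon X'\to[0,\infty]$ is weakly lower semicontinuous. If $\Phi(\xi)<\infty$, then by homogeneity
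\begin{equation}\label{eq:Phi}
\langle\xi,\beta\rangle+\Phi(\xi)\|\beta\|_{L^2}\ge0\qquad\text{for every }\beta\in X_-\,.
\end{equation}

\subsection*{Boundary conditions and initial data}
The boundary datum is $w\in H^1(0,T;W^{1,\tp}(\Omega))$, and we write $\omega(t):=\|\dot w(t)\|_{W^{1,\tp}}$, so that $\omega\in L^2(0,T)$. For $t\in[0,T]$ and $\alpha\in L^r(\Omega)$, let $\U(t,\alpha)$ be the weak solution $u\in H^1(\Omega)$ of
\[
\operatorname{div}(\mu(\alpha)\nabla u)=0\ \text{ in }\Omega\,,\qquad u=w(t)\ \text{ on }\de_D\Omega\,,
\]
with the natural condition on $\de_N\Omega$. The initial data satisfy
\begin{equation}\label{eq:initial}
\alpha_0\in X\,,\qquad0\le\alpha_0\le1\,,\qquad u_0=\U(0,\alpha_0)\,,\qquad\de_\alpha\E(\alpha_0,u_0)\in L^2(\Omega)\,.
\end{equation}
The condition on $u_0$ is implicit in \cite{ACO}, where equilibrium is required at $t=0$ too. The letter $C$ denotes constants depending only on the data and the exponents, whereas $C_\e$ may also depend on $\e$.

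\subsection*{Elimination of the displacement}
With $u=\U(t,\alpha)$, we define
\[
\Z(t,\alpha):=g(\alpha)\nabla u\,,\qquad\G(t,\alpha):=\tfrac12\mu'(\alpha)|\nabla u|^2-\alpha\,.
\]
Thus $\de_\alpha\E(\alpha,u)=A\alpha+\G(t,\alpha)$ when $\alpha\in X$.

\begin{lemma}\label{le:lip}
For $i=1,2$ let $t_i\in[0,T]$ and $\alpha_i\in L^r(\Omega)$, and let $u_i,\Z_i,\G_i$ be the values of $\U,\Z,\G$ at $(t_i,\alpha_i)$. Then $\|u_i\|_{W^{1,\tp}}\le C$ and
\[
\|u_1-u_2\|_{W^{1,q}}+\|\Z_1-\Z_2\|_{L^q}+\|\G_1-\G_2\|_{L^{q/2}}\le C\big(\|\alpha_1-\alpha_2\|_{L^r}+\|w(t_1)-w(t_2)\|_{W^{1,\tp}}\big)\,.
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:groger} with $\rho=\tp$ and $F=0$. By \eqref{eq:exponents}, it implies that $y:=|\alpha_1-\alpha_2|\,|\nabla u_2|$ satisfies $\|y\|_{L^q}\le C\|\alpha_1-\alpha_2\|_{L^r}$. We estimate $v:=u_1-u_2$ by \eqref{eq:groger} with $\rho=q$, $\kappa=\mu(\alpha_1)$, $v_0=w(t_1)-w(t_2)$, and $F=(\mu(\alpha_1)-\mu(\alpha_2))\nabla u_2$, noting that $|F|\le Cy$. The other two estimates follow from
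\[
|\Z_1-\Z_2|\le C(y+|\nabla v|)\,,\qquad|\G_1-\G_2|\le C(y+|\nabla v|)(|\nabla u_1|+|\nabla u_2|)+|\alpha_1-\alpha_2|\,.\qedhere
\]
\end{proof}

Let $\tau\colon[0,S]\to[0,T]$ be Lipschitz and nondecreasing, let $\alpha\in H^1(0,S;X)$, and set $u:=\U(\tau,\alpha)$ and $\widehat w:=w\circ\tau$. Then $\widehat w$ is absolutely continuous, and by Lemma~\ref{le:lip} so is $u$, with values in $W^{1,q}(\Omega)$. Since $\dot u-\dot{\widehat w}\in X_D$ is a test function for the equilibrium equation, the chain rule gives
\begin{equation}\label{eq:chain}
\E(\alpha(S),u(S))-\E(\alpha(0),u(0))=\int_0^S\langle\de_\alpha\E(\alpha,u),\dot\alpha\rangle\dd s+\int_0^S\langle\mu(\alpha)\nabla u,\nabla\dot{\widehat w}\rangle_{L^2}\dd s\,.
\end{equation}

\section{Problems with a prescribed force}\label{sec:prescribed}

In this section $\e>0$ is fixed. A \emph{force} is a curve $h\in H^1(0,T;X')$ with $h(0)=\G(0,\alpha_0)-f(0)$. We look for $\alpha\in H^1(0,T;X)$, with $\alpha(0)=\alpha_0$, such that $\xi:=A\alpha+h$ satisfies, a.e.\ in $(0,T)$,
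\begin{equation}\label{eq:P}
\dot\alpha\in X_-\,,\qquad\langle\xi+\e\dot\alpha,\beta\rangle\ge0\ \text{ for every }\beta\in X_-\,,\qquad\langle\xi+\e\dot\alpha,\dot\alpha\rangle=0\,.
\end{equation}
By \eqref{eq:initial}, $\xi(0)=\de_\alpha\E(\alpha_0,u_0)-f(0)$ is a fixed element of $L^2(\Omega)$. Hence $\Phi(\xi(0))\le C$.

\subsection*{Construction of the solution}
We recall the basic theorem on convex gradient flows \cite[Theorems~3.4 and~3.6]{Bre}. Let $H$ be a Hilbert space, let $\varphi\colon H\to(-\infty,\infty]$ be convex and lower semicontinuous, let $\varphi(z_0)<\infty$, and let $F\in L^2(0,T;H)$. Then there is a unique $z\in H^1(0,T;H)$ with $z(0)=z_0$ and $F-\dot z\in\de\varphi(z)$ a.e. Moreover, $\varphi(z)$ is absolutely continuous on $[0,T]$, with derivative $(F-\dot z,\dot z)_H$.

\begin{proposition}\label{pr:linear}
For every force $h$, problem \eqref{eq:P} has a unique solution. The function $\Phi(\xi)^2$ is absolutely continuous on $[0,T]$, and a.e.\ in $(0,T)$
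\begin{equation}\label{eq:identity}
\Phi(\xi)=\e\|\dot\alpha\|_{L^2}\,,\qquad\frac1{2\e}\frac{\mathrm d}{\mathrm dt}\Phi(\xi)^2+\|\dot\alpha\|_X^2=-\langle\dot h,\dot\alpha\rangle\,.
\end{equation}
If $\alpha_1,\alpha_2$ are the solutions for the forces $h_1,h_2$, then
\begin{equation}\label{eq:stability}
\e\int_0^T\|\dot\alpha_1-\dot\alpha_2\|_{L^2}^2\dd t\le\int_0^T\|h_1-h_2\|_{X'}\|\dot\alpha_1-\dot\alpha_2\|_X\dd t\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $J(\beta):=\frac\e2\|\beta\|_{L^2}^2$ on $X_-$ and $J:=\infty$ elsewhere. Let $\varphi$ be the convex conjugate of $J$ with respect to $(\cdot,\cdot)_X$. Optimising along rays, we find for $z=-A^{-1}\xi$
\[
\varphi(z)=\sup_{\beta\in X_-}\Big\{-\langle\xi,\beta\rangle-\frac\e2\|\beta\|_{L^2}^2\Big\}=\frac{\Phi(\xi)^2}{2\e}\,.
\]
Conditions \eqref{eq:P} say exactly that this supremum is attained at $\dot\alpha$. Equivalently, $z\in\de J(\dot\alpha)$, that is, $\dot\alpha\in\de\varphi(z)$. In that case the supremum equals $\frac\e2\|\dot\alpha\|_{L^2}^2$, which is the first identity in \eqref{eq:identity}.

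Since $z=-\alpha-A^{-1}h$, problem \eqref{eq:P} is therefore equivalent to
\[
-A^{-1}\dot h-\dot z\in\de\varphi(z)\,,\qquad z(0)=-A^{-1}\xi(0)\,,
\]
and $\varphi(z(0))<\infty$. The theorem recalled above, with $H=X$, gives existence, uniqueness, absolute continuity, and
$\frac{\mathrm d}{\mathrm dt}\varphi(z)=(\dot\alpha,\dot z)_X=-\|\dot\alpha\|_X^2-\langle\dot h,\dot\alpha\rangle$.

Finally, let $d:=\alpha_1-\alpha_2$. By \eqref{eq:P},
\[
\langle Ad+h_1-h_2+\e\dot d,\dot d\rangle=-\langle\xi_1+\e\dot\alpha_1,\dot\alpha_2\rangle-\langle\xi_2+\e\dot\alpha_2,\dot\alpha_1\rangle\le0\,.
\]
Integrating and using $\int_0^T\langle Ad,\dot d\rangle\dd t=\frac12\|d(T)\|_X^2\ge0$, we get \eqref{eq:stability}.
\end{proof}

\subsection*{{\em A priori} bounds}
The next proposition serves both for the fixed point and for the limit $\e\to0$.

\begin{proposition}\label{pr:apriori}
Let $\alpha$ solve \eqref{eq:P}, and assume that $\|\dot h\|_{X'}\le C_0(\|\dot\alpha\|_{L^r}+\omega)$ a.e.\ in $(0,T)$. Then, with constants depending also on $C_0$,
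\begin{gather}
\int_0^T\|\dot\alpha\|_X^2\dd t\le C_\e\,,\label{eq:L2bound}\\
\int_0^T\|\dot\alpha\|_X\dd t\le CM\,,\qquad\sup_{[0,T]}\Phi(\xi)\le CM+\e\,,\qquad\text{where }M:=1+\|\alpha_0-\alpha(T)\|_{L^1}\,.\label{eq:L1bound}
\end{gather}
\end{proposition}

\begin{proof}
Put $a:=\Phi(\xi)/\e$, $b:=\|\dot\alpha\|_X$, and $\ell:=\|\dot\alpha\|_{L^1}$. Then $\e a(0)\le C$, and $a=\|\dot\alpha\|_{L^2}$ a.e., so that $\ell\le Ca$ and $a\le b$ a.e. By \eqref{eq:identity}, \eqref{eq:ehrling}, and Young's inequality,
\[
\tfrac\e2(a^2)'+b^2\le C_0(\|\dot\alpha\|_{L^r}+\omega)\,b\le\tfrac12b^2+C(\ell^2+\omega^2)\,.
\]
Hence
\begin{equation}\label{eq:key}
\e(a^2)'+b^2\le C(a\ell+\omega^2)\qquad\text{a.e.\ in }(0,T)\,.
\end{equation}
Since $a\ell\le Ca^2$, Gronwall's lemma gives $a\le C_\e$. Integrating \eqref{eq:key}, we then obtain \eqref{eq:L2bound}.

Now add $1$ to both sides of \eqref{eq:key} and divide by the absolutely continuous function $m:=\sqrt{1+a^2}$. We have $m\ge\max\{1,a\}$ and $(1+b^2)/m\ge\sqrt{1+b^2}\ge b$. Therefore
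\[
2\e m'+b\le C(1+\ell+\omega^2)\,.
\]
As $\dot\alpha\le0$, we have $\int_0^T\ell\dd t=\|\alpha_0-\alpha(T)\|_{L^1}$. Moreover $\e(m(0)-1)\le\e a(0)\le C$. Thus, for every $t$,
\[
2\e(m(t)-1)+\int_0^tb\dd\sigma\le CM\,.
\]
Both terms on the left are nonnegative and $\Phi(\xi)\le\e m$, so \eqref{eq:L1bound} follows.
\end{proof}

\section{Existence of viscous evolutions}\label{sec:viscous}

We use the notion of solution of \cite[Definition~4.1]{ACO}, in which we include the initial condition.

\begin{definition}\label{def:viscous}
An \emph{$\e$-approximate viscous evolution} is a pair $\alpha_\e\in H^1(0,T;X)$, $u_\e\in H^1(0,T;W^{1,p}(\Omega))$, starting from $(\alpha_0,u_0)$, with the following properties, where $V_\e$ is given by \eqref{eq:V}:
\begin{itemize}
\item[(ev0)$_\e$] \emph{irreversibility}: $\alpha_\e(t_2)\le\alpha_\e(t_1)$ a.e.\ in $\Omega$ whenever $t_1\le t_2$;
\item[(ev1)$_\e$] \emph{equilibrium}: $u_\e(t)=\U(t,\alpha_\e(t))$ for every $t\in[0,T]$;
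\item[(ev2)$_\e$] \emph{Karush--Kuhn--Tucker inequality}: for a.e.\ $t\in(0,T)$ and every $\beta\in X_-$,
\[
\langle\de_\alpha\E(\alpha_\e(t),u_\e(t)),\beta\rangle+\R(\beta;V_\e(t))+\e\langle\dot\alpha_\e(t),\beta\rangle_{L^2}\ge0\,;
\]
\item[(ev3)$_\e$] \emph{energy balance}:
\[
\E(\alpha_\e(T),u_\e(T))+\int_0^T\big(\R(\dot\alpha_\e;V_\e)+\e\|\dot\alpha_\e\|_{L^2}^2\big)\dd t=\E(\alpha_0,u_0)+\int_0^T\langle\mu(\alpha_\e)\nabla u_\e,\nabla\dot w\rangle_{L^2}\dd t\,.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{th:viscous}
For every $\e>0$ there exists an $\e$-approximate viscous evolution. Every such evolution satisfies $0\le\alpha_\e\le1$ and, with $C$ independent of $\e$,
\begin{equation}\label{eq:length}
\int_0^T\big(\|\dot\alpha_\e\|_{H^1}+\|\dot u_\e\|_{W^{1,p}}\big)\dd t\le C\,,\qquad\sup_{[0,T]}\Psi(\alpha_\e,u_\e,f(V_\e))\le C+\e\,.
\end{equation}
\end{theorem}

We first study the force generated by a given history of damage. We then identify viscous evolutions with the solutions of \eqref{eq:P} driven by their own force, and find one as a fixed point.

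\subsection*{Compactness}
Given $\alpha\in H^1(0,T;L^r(\Omega))$ with $\alpha(0)=\alpha_0$, let $u(t):=\U(t,\alpha(t))$, let $\zeta$ and $V$ be as in \eqref{eq:V}, and set
\[
h[\alpha](t):=\G(t,\alpha(t))-f(V(t))\,.
\]

\begin{lemma}\label{le:force}
The curve $h=h[\alpha]$ is a force, $u\in H^1(0,T;W^{1,q}(\Omega))$, and
\begin{equation}\label{eq:rates}
\|\dot u\|_{W^{1,q}}+\|\dot V\|_{L^q}+\|\dot h\|_{L^{q/2}}\le C(\|\dot\alpha\|_{L^r}+\omega)\qquad\text{a.e.\ in }(0,T)\,.
\end{equation}
The map $\alpha\mapsto h[\alpha]$, from $H^1(0,T;L^r(\Omega))$ to $C([0,T];X')$, is continuous and sends bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
Lemma~\ref{le:lip} bounds the increments, and hence the derivatives, of $u$, $\zeta$, and $\G(\cdot,\alpha)$. Since $\dot V=|\dot\zeta|$ and $f$ is Lipschitz, \eqref{eq:rates} follows. Bounded sets are thus sent to bounded sets of $H^1(0,T;L^{q/2}(\Omega))$. These are relatively compact in $C([0,T];X')$ by the Arzel\`a--Ascoli theorem, because $q/2>1$.

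Let now $\alpha_n\to\alpha$ in $H^1(0,T;L^r(\Omega))$, and write $Q:=(0,T)\times\Omega$. By Lemma~\ref{le:lip}, $u_n\to u$ in $W^{1,q}(\Omega)$ and $\G(\cdot,\alpha_n)\to\G(\cdot,\alpha)$ in $X'$, uniformly in time. By \eqref{eq:exponents}, $\dot\alpha_n\nabla u_n\to\dot\alpha\nabla u$ in $L^2(Q)$. The compositions of $\mu,\mu',g,g'$ with $\alpha_n$ are uniformly bounded and converge in measure, so multiplication by them preserves convergence in $L^2(Q)$. In particular,
\[
F_n:=(\mu(\alpha_n)-\mu(\alpha))\nabla\dot u+\mu'(\alpha_n)\dot\alpha_n\nabla u_n-\mu'(\alpha)\dot\alpha\nabla u\to0\quad\text{in }L^2(Q)\,.
\]
Differentiating the two equilibrium equations in time and subtracting, we see that for a.e.\ $t$ the function $v_n:=\dot u_n-\dot u\in X_D$ satisfies $\int_\Omega(\mu(\alpha_n)\nabla v_n+F_n)\cdot\nabla\phi\dd x=0$ for all $\phi\in X_D$. Testing with $v_n$ gives $\nabla\dot u_n\to\nabla\dot u$ in $L^2(Q)$. Therefore
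\[
\dot\zeta_n=g'(\alpha_n)\dot\alpha_n\nabla u_n+g(\alpha_n)\nabla\dot u_n\to\dot\zeta\quad\text{in }L^2(Q)\,,
\]
and $\sup_t\|V_n(t)-V(t)\|_{L^1}\le\|\dot\zeta_n-\dot\zeta\|_{L^1(Q)}\to0$. As $f$ is bounded and Lipschitz, $f(V_n)\to f(V)$ in $C([0,T];L^2(\Omega))$.
\end{proof}

\subsection*{Energy-dissipation balance and stability}

\begin{lemma}\label{le:equiv}
A pair $(\alpha,u)$ is an $\e$-approximate viscous evolution if and only if $u=\U(\cdot,\alpha)$ and $\alpha$ solves \eqref{eq:P} with $h=h[\alpha]$.
\end{lemma}

\begin{proof}
If $\alpha\in H^1(0,T;X)$ and $u=\U(\cdot,\alpha)$, then $u$ has the required regularity by Lemma~\ref{le:force}, and $\xi=A\alpha+h[\alpha]=\de_\alpha\E(\alpha,u)-f(V)$. So (ev0)$_\e$ and (ev2)$_\e$ are the first two conditions in \eqref{eq:P}. They imply $\langle\xi+\e\dot\alpha,\dot\alpha\rangle\ge0$ a.e. By \eqref{eq:chain}, (ev3)$_\e$ says that the integral of this function vanishes, which is then equivalent to the third condition.
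\end{proof}

\begin{lemma}\label{le:positive}
Every $\e$-approximate viscous evolution $(\alpha,u)$ satisfies $0\le\alpha\le1$.
\end{lemma}

\begin{proof}
Clearly $\alpha\le\alpha_0\le1$. Extend $\alpha$ by $\alpha_0$ for $t<0$ and let $\eta:=\min\{\alpha,0\}$, so that $\eta=0$ for $t\le0$. Put $\lambda:=\xi+\e\dot\alpha$ and $D_\delta\eta(t):=(\eta(t)-\eta(t-\delta))/\delta$ for $\delta>0$. Since $\alpha-\eta=\max\{\alpha,0\}$ is nonincreasing in time, $D_\delta\alpha-D_\delta\eta$ belongs to $X_-$. Hence \eqref{eq:P} gives $\langle\lambda,D_\delta\eta\rangle\le\langle\lambda,D_\delta\alpha\rangle$.

The function $D_\delta\eta(t)$ is nonpositive, and it vanishes a.e.\ on $\{\alpha(t)\ge0\}$ together with its gradient. On $\{\alpha(t)<0\}$ we have $\mu'(\alpha)=0$, $\nabla\alpha=\nabla\eta$, and $\dot\alpha=\dot\eta$ a.e. Since $f\ge0$,
\[
\langle\lambda,D_\delta\alpha\rangle\ge\langle\lambda,D_\delta\eta\rangle\ge\langle\nabla\eta,\nabla D_\delta\eta\rangle_{L^2}+\e\langle\dot\eta,D_\delta\eta\rangle_{L^2}\ge\tfrac12D_\delta\|\nabla\eta\|_{L^2}^2+\e\langle\dot\eta,D_\delta\eta\rangle_{L^2}\,.
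\]
We integrate over $(0,T)$ and discard $\int_0^TD_\delta\|\nabla\eta\|_{L^2}^2\dd t=\frac1\delta\int_{T-\delta}^T\|\nabla\eta\|_{L^2}^2\dd t\ge0$. As $\delta\to0$, we have $D_\delta\alpha\to\dot\alpha$ in $L^2(0,T;X)$ and $D_\delta\eta\to\dot\eta$ in $L^2(0,T;L^2(\Omega))$. Thus
\[
\e\int_0^T\|\dot\eta\|_{L^2}^2\dd t\le\int_0^T\langle\lambda,\dot\alpha\rangle\dd t=0\,,
\]
and $\eta=0$.
\end{proof}

We shall use Schaefer's theorem \cite[Theorem~11.3]{GT}: a continuous map $\T$ of a Banach space into itself has a fixed point, provided that it sends bounded sets to relatively compact sets and that the solutions of $v=\vartheta\T v$, $\vartheta\in[0,1]$, form a bounded set.

\begin{proof}[Proof of Theorem~\ref{th:viscous}]
For $v\in Y:=L^2(0,T;L^r(\Omega))$, let $h_v$ be the force generated by $t\mapsto\alpha_0+\int_0^tv\dd\sigma$. Set $\T v:=\dot\alpha$, where $\alpha$ solves \eqref{eq:P} with $h=h_v$. By Lemma~\ref{le:equiv}, a fixed point of $\T$ yields an $\e$-approximate viscous evolution.

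Let $(v_n)$ be bounded in $Y$. By \eqref{eq:rates}, $\dot h_{v_n}$ is bounded in $L^2(0,T;X')$. Integrating the second identity in \eqref{eq:identity}, we see that $\T v_n$ is bounded in $L^2(0,T;X)$. Then \eqref{eq:stability} gives
\[
\e\|\T v_n-\T v_k\|_{L^2(0,T;L^2(\Omega))}^2\le K\|h_{v_n}-h_{v_k}\|_{C([0,T];X')}\,,
\]
with $K$ independent of $n$ and $k$. By Lemma~\ref{le:force}, a subsequence of $(\T v_n)$ is Cauchy in $L^2(0,T;L^2(\Omega))$. By \eqref{eq:ehrling} and the bound in $L^2(0,T;X)$, it is Cauchy in $Y$. If $v_n\to v$ in $Y$, the same argument with $v$ in place of $v_k$ gives $\T v_n\to\T v$. So $\T$ is compact and continuous.

If $v=\vartheta\T v=\vartheta\dot\alpha$ with $\vartheta\in[0,1]$, then \eqref{eq:rates} gives $\|\dot h_v\|_{X'}\le C(\|\dot\alpha\|_{L^r}+\omega)$. Hence $\|v\|_Y\le C_\e$ by \eqref{eq:L2bound}, and Schaefer's theorem applies.

Finally, by Lemma~\ref{le:equiv} and \eqref{eq:rates}, Proposition~\ref{pr:apriori} applies to every $\e$-approximate viscous evolution, and $M\le1+|\Omega|$ by Lemma~\ref{le:positive}. Thus \eqref{eq:length} follows from \eqref{eq:L1bound} and \eqref{eq:rates}.
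\end{proof}

\section{Vanishing viscosity limit}\label{sec:limit}

Let $\{(\alpha_\e,u_\e)\}_{\e>0}$ be any family of $\e$-approximate viscous evolutions. Define
\[
s_\e^\circ(t):=t+\int_0^t\big(\|\dot\alpha_\e\|_{H^1}+\|\dot u_\e\|_{W^{1,p}}\big)\dd\sigma\,,\qquad S_\e:=s_\e^\circ(T)\,,
\]
so that $T\le S_\e\le C$ by \eqref{eq:length}. Let $\teo$ be the inverse of $s_\e^\circ$, extended by $T$ for $s>S_\e$. We denote by $\aeo,\ueo,\zeta_\e^\circ,\Veo$ the compositions of $\alpha_\e,u_\e,\zeta_\e,V_\e$ with $\teo$. Then
\begin{equation}\label{eq:speed}
\dot t_\e^\circ+\|\daeo\|_{H^1}+\|\dot u_\e^\circ\|_{W^{1,p}}\le1\qquad\text{a.e.}
\end{equation}
Hence every sequence $\e\to0$ has a subsequence along which $S_\e\to S$ and
\begin{equation}\label{eq:conv1}
(\teo,\aeo,\ueo)\wstar(t^\circ,\alpha^\circ,u^\circ)\qquad\text{in }W^{1,\infty}(0,S;\RR\times H^1(\Omega)\times W^{1,p}(\Omega))\,.
\end{equation}
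The limit starts from $(0,\alpha_0,u_0)$, the function $t^\circ$ is nondecreasing, and $t^\circ(S)=T$.

By \eqref{eq:rates}, \eqref{eq:speed}, and $\omega\in L^2(0,T)$, for $0\le s_1\le s_2\le S$ we have
\begin{equation}\label{eq:holder}
\|f(\Veo(s_2))-f(\Veo(s_1))\|_{X'}\le C\int_{\teo(s_1)}^{\teo(s_2)}(\|\dot\alpha_\e\|_X+\omega)\dd t\le C(s_2-s_1)^{1/2}\,.
\end{equation}
The set of functions with values in $[0,f(0)]$ is compact in $X'$, and on this set convergence in $X'$ is equivalent to weak$^*$ convergence in $L^\infty(\Omega)$. So, by the Arzel\`a--Ascoli theorem, along a further subsequence
\begin{equation}\label{eq:conv2}
f(\Veo(s))\wstar\tf(s)\qquad\text{in }L^\infty(\Omega)\,,\text{ for every }s\in[0,S]\,,
\end{equation}
where $\tf$ is nonincreasing in $s$. We set $w^\circ:=w\circ t^\circ$ and
\[
U^\circ:=\{s\in[0,S]:t^\circ\text{ is constant in a neighbourhood of }s\}\,.
\]
We can now state the main result, which is \cite[Theorem~5.1]{ACO}.

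\begin{theorem}\label{th:main}
Let $\e\to0$ along any sequence for which $S_\e\to S$ and \eqref{eq:conv1}, \eqref{eq:conv2} hold. Then $0\le\alpha^\circ\le1$, the function $\Psi(\alpha^\circ,u^\circ,\tf)$ is bounded on $[0,S]$, and the following hold:
\begin{itemize}
\item[{\rm(ev0)}] \emph{irreversibility}: $\alpha^\circ(s_2)\le\alpha^\circ(s_1)$ a.e.\ in $\Omega$ whenever $s_1\le s_2$;
\item[{\rm(ev1)}] \emph{equilibrium}: for every $s\in[0,S]$, $u^\circ(s)$ is the weak solution of $\operatorname{div}(\mu(\alpha^\circ(s))\nabla u)=0$ in $\Omega$ with $u=w^\circ(s)$ on $\de_D\Omega$;
\item[{\rm(ev2)}] \emph{Karush--Kuhn--Tucker inequality}: for every $s\in[0,S]\setminus U^\circ$ and every $\beta\in X_-$,
\[
\langle\de_\alpha\E(\alpha^\circ(s),u^\circ(s))-\tf(s),\beta\rangle\ge0\,;
\]
\item[{\rm(ev3)}] \emph{energy balance}:
\begin{multline*}
\E(\alpha^\circ(S),u^\circ(S))-\int_0^S\langle\tf,\dot\alpha^\circ\rangle\dd s+\int_0^S\|\dot\alpha^\circ\|_{L^2}\Psi(\alpha^\circ,u^\circ,\tf)\dd s\\
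=\E(\alpha_0,u_0)+\int_0^S\langle\mu(\alpha^\circ)\nabla u^\circ,\nabla\dot w^\circ\rangle_{L^2}\dd s\,.
\end{multline*}
\end{itemize}
Moreover,
\begin{align}
\E(\aeo(s),\ueo(s))&\to\E(\alpha^\circ(s),u^\circ(s))\qquad\text{for every }s\in[0,S]\,,\label{eq:lim1}\\
\int_0^S\R(\daeo;\Veo)\dd s&\to-\int_0^S\langle\tf,\dot\alpha^\circ\rangle\dd s\,,\label{eq:lim2}\\
\int_0^S\|\daeo\|_{L^2}\Psi(\aeo,\ueo,f(\Veo))\dd s&\to\int_0^S\|\dot\alpha^\circ\|_{L^2}\Psi(\alpha^\circ,u^\circ,\tf)\dd s\,.\label{eq:lim3}
\end{align}
\end{theorem}

\begin{proof}
\textbf{Convergence of the forces.}
By \eqref{eq:conv1}, $\aeo(s)\weak\alpha^\circ(s)$ in $X$ for every $s$, and $\daeo\weak\dot\alpha^\circ$ in $L^2(0,S;X)$. This gives (ev0) and $0\le\alpha^\circ\le1$. By \eqref{eq:speed} and the compactness of $X\subset L^r(\Omega)$, the convergence $(\teo,\aeo)\to(t^\circ,\alpha^\circ)$ is uniform in $\RR\times L^r(\Omega)$. By Lemma~\ref{le:lip}, $\ueo\to\U(t^\circ,\alpha^\circ)$ uniformly in $W^{1,q}(\Omega)$, which proves (ev1).

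By \eqref{eq:holder} and \eqref{eq:conv2}, $f(\Veo)\to\tf$ uniformly in $X'$. Pairing this with $\daeo$ gives \eqref{eq:lim2}. Using Lemma~\ref{le:lip} again, we also get
\begin{equation}\label{eq:forces}
h_\e^\circ:=\G(\teo,\aeo)-f(\Veo)\to h^\circ:=\G(t^\circ,\alpha^\circ)-\tf\qquad\text{in }C([0,S];X')\,.
\end{equation}

\smallskip\noindent\textbf{Lower semicontinuity.}
Put $\xi_\e^\circ:=A\aeo+h_\e^\circ$ and $\xi^\circ:=A\alpha^\circ+h^\circ$, and
\[
\psi_\e:=\Phi(\xi_\e^\circ)=\Psi(\aeo,\ueo,f(\Veo))\,,\qquad\psi:=\Phi(\xi^\circ)=\Psi(\alpha^\circ,u^\circ,\tf)\,.
\]
Since $\xi^\circ$ is continuous in $X'$, the function $\psi$ is lower semicontinuous. Since $\xi_\e^\circ(s)\weak\xi^\circ(s)$ in $X'$, we have $\psi(s)\le\liminf_\e\psi_\e(s)\le C$ for every $s$, by \eqref{eq:length}.

Let $H$ be a Hilbert space and let $y_\e\weak y$ in $L^2(0,S;H)$, with $\|y_\e\|_H\le1$ a.e. We claim that
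\begin{equation}\label{eq:lsc}
\int_0^s\psi\|y\|_H\dd\sigma\le\liminf_{\e\to0}\int_0^s\psi_\e\|y_\e\|_H\dd\sigma\qquad\text{for every }s\in[0,S]\,.
\end{equation}
Indeed, $\psi_\e\|y_\e\|_H\ge\psi\|y_\e\|_H-(\psi-\psi_\e)^+$. The last term tends to $0$ in $L^1(0,S)$ by dominated convergence. The functional $y\mapsto\int_0^s\psi\|y\|_H\dd\sigma$ is convex and continuous, hence weakly lower semicontinuous.

\smallskip\noindent\textbf{Proof of (ev2).}
We apply \eqref{eq:lsc} to $y_\e=\dot t_\e^\circ$ and change variables. By the first identity in \eqref{eq:identity} and by \eqref{eq:length},
\[
\int_0^S\psi\,\dot t^\circ\dd s\le\liminf_{\e\to0}\int_0^S\psi_\e\,\dot t_\e^\circ\dd s\le\liminf_{\e\to0}\,\e\int_0^T\|\dot\alpha_\e\|_{L^2}\dd t=0\,.
\]
So $\dot t^\circ=0$ a.e.\ on the set $\{\psi>0\}$. This set is open in $[0,S]$, and is therefore contained in $U^\circ$. Outside $U^\circ$ we thus have $\psi=0$, which is (ev2) by \eqref{eq:Phi}.

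\smallskip\noindent\textbf{Proof of (ev3).}
By \eqref{eq:P} and \eqref{eq:identity}, viscous evolutions satisfy $\langle\xi,\dot\alpha\rangle+\Phi(\xi)\|\dot\alpha\|_{L^2}=0$ a.e. This identity is positively homogeneous in $\dot\alpha$, so it is preserved by the rescaling. Integrating it, we find for every $s\in[0,S]$
\begin{equation}\label{eq:quadratic}
\frac12\|\aeo(s)\|_X^2+\int_0^s\psi_\e\|\daeo\|_{L^2}\dd\sigma=\frac12\|\alpha_0\|_X^2-\int_0^s\langle h_\e^\circ,\daeo\rangle\dd\sigma\,.
\end{equation}
The right-hand side converges by \eqref{eq:forces}. By \eqref{eq:Phi} with $\xi=\xi^\circ$ and $\beta=\dot\alpha^\circ$, its limit satisfies
\begin{equation}\label{eq:upper}
\frac12\|\alpha_0\|_X^2-\int_0^s\langle h^\circ,\dot\alpha^\circ\rangle\dd\sigma\le\frac12\|\alpha^\circ(s)\|_X^2+\int_0^s\psi\|\dot\alpha^\circ\|_{L^2}\dd\sigma\,.
\end{equation}
On the other hand, each term on the right of \eqref{eq:upper} is at most the lower limit of the corresponding term on the left of \eqref{eq:quadratic}. For the first this is the weak lower semicontinuity of the norm, and for the second it is \eqref{eq:lsc} with $y_\e=\daeo$ and $H=L^2(\Omega)$. Hence \eqref{eq:upper} is an equality, and both terms converge.

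The convergence of the second term, for $s=S$, is \eqref{eq:lim3}. The convergence of the first gives $\aeo(s)\to\alpha^\circ(s)$ strongly in $X$. Since $\ueo(s)\to u^\circ(s)$ in $W^{1,q}(\Omega)$, \eqref{eq:lim1} follows. Finally, equality in \eqref{eq:upper} for $s=S$ reads
\[
\int_0^S\big(\langle\de_\alpha\E(\alpha^\circ,u^\circ)-\tf,\dot\alpha^\circ\rangle+\psi\|\dot\alpha^\circ\|_{L^2}\big)\dd s=0\,.
\]
Inserting this in \eqref{eq:chain} with $\tau=t^\circ$, we obtain (ev3).
\end{proof}

For completeness we also derive the comparison between $\tf$ and the toughness of the limit evolution. The argument is essentially that of \cite[Proposition~5.4]{ACO}.

\begin{proposition}
Let $\zeta^\circ$ and $V^\circ$ be associated with $(\alpha^\circ,u^\circ)$ by \eqref{eq:V}. Then $\tf(s)\le f(V^\circ(s))$ a.e.\ in $\Omega$ for every $s\in[0,S]$.
\end{proposition}

\begin{proof}
Let $s_j:=js/n$ and $W_\e^n:=\sum_{j=1}^n|\zeta_\e^\circ(s_j)-\zeta_\e^\circ(s_{j-1})|$, and define $W^n$ in the same way from $\zeta^\circ$. Since $W_\e^n\le\Veo(s)$, we have $f(\Veo(s))\le f(W_\e^n)$. By Lemma~\ref{le:lip}, $W_\e^n\to W^n$ in $L^1(\Omega)$ as $\e\to0$, so $\tf(s)\le f(W^n)$. The averages of $\dot\zeta^\circ$ over the intervals $(s_{j-1},s_j)$ converge to $\dot\zeta^\circ$ in $L^1((0,s)\times\Omega)$ as $n\to\infty$. Hence $W^n\to V^\circ(s)$ in $L^1(\Omega)$, and the claim follows.
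\end{proof}

\begin{remark}
The proof also covers the variant $\zeta=g(\alpha)|\nabla u|^\theta$, $1\le\theta<\tp$, mentioned in \cite{ACO}. Choose $q>\theta$ in \eqref{eq:exponents}. In Lemma~\ref{le:lip} we now have $|\Z_1-\Z_2|\le C(y+|\nabla v|)(|\nabla u_1|+|\nabla u_2|)^{\theta-1}$. So the estimates on $\Z$, $V$, and $h$ hold in $L^{\bar q}(\Omega)$ with $\bar q:=q/\max\{2,\theta\}>1$, a space which still embeds compactly in $X'$. In Lemma~\ref{le:force},
\[
\dot\zeta_n=g'(\alpha_n)\dot\alpha_n|\nabla u_n|^\theta+\theta g(\alpha_n)|\nabla u_n|^{\theta-2}\nabla u_n\cdot\nabla\dot u_n\,,
\]
where the last term is $0$ on $\{\nabla u_n=0\}$. This converges to $\dot\zeta$ in measure, also for $\theta=1$, because $\nabla\dot u=0$ a.e.\ on $\{\nabla u=0\}$. Being bounded in $L^2(0,T;L^{\bar q}(\Omega))$, it converges in $L^1(Q)$, which is all that was used.
\end{remark}

\end{document}
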